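\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}

\begin{document}

\title[Stability of transition fronts: a short proof]{A Short Proof of the Stability, Uniqueness and Existence of Transition Fronts of Nonlocal Equations in Time Heterogeneous Bistable Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of W.~Shen and Z.~Shen that transition fronts of $u_t=J*u-u+f(t,u)$ in unbalanced bistable media are uniformly exponentially stable. The proof rests on one linear estimate for the difference between a solution and a translate of the front. It constructs no sub- or super-solutions, uses no space derivative of the front, and does not assume that the front is monotone. It follows that every transition front is monotone, and that any two differ by a shift. We then deduce uniform steepness, exponential decay, periodicity and the existence of asymptotic speeds. Finally, we prove the existence of transition fronts without a viscous approximation.
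\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns transition fronts of the nonlocal dispersal equation
\begin{equation}\label{main}
u_t=J*u-u+f(t,u),\qquad (t,x)\in\R\times\R,
\end{equation}
where $*$ is convolution in $x$ and $f$ is bistable, with arbitrary dependence on time. Our standing hypotheses are the following.

\begin{itemize}
\item[\bf(H1)] $J\in C^1(\R)$ is even and nonnegative, $\int J=1$, and $\int(J+|J'|)e^{\lambda x}dx<\infty$ for all $\lambda\in\R$.

\item[\bf(H2)] $f\in C^1(\R^2)$, $f(t,0)=f(t,1)=0$, and $K:=\sup_{\R\times[-1,2]}|f_u|<\infty$. Moreover, $f\ge f_B$ on $\R\times[0,1]$ for a $C^2$ bistable function $f_B(u)$ that satisfies the \emph{unbalanced condition}: the equation $u_t=J*u-u+f_B(u)$ has a traveling wave $\phi_B(x-c_Bt)$ with
\begin{equation}\label{unbal}
c_B>0,\qquad 0\le\phi_B\le1,\qquad \phi_B(-\infty)=1,\qquad\phi_B(\infty)=0 .
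\end{equation}

\item[\bf(H3)] There are $0<\theta_0<\theta_1<1$ and $\beta>0$ such that $f_u(t,u)\le-\beta$ for all $t\in\R$ and $u\in[-1,\theta_0]\cup[\theta_1,2]$.
\end{itemize}

These are implied by the hypotheses of Shen and Shen \cite{SS}, who also require a bound on $f_t$ and a bistable upper bound for $f$. For the existence of fronts only, we add their fourth hypothesis.

\begin{itemize}
\item[\bf(H4)] The equation $z'=f(t,z)$ has an entire solution $p$ with $0<\inf p\le\sup p<1$, and there are $\gamma,\delta_0>0$ such that $f_u(t,z)\ge\gamma$ for $|z-p(t)|\le\delta_0$. For each $r\in(0,\delta_0]$, the solutions with $z(s)=p(s)+r$ and $z(s)=p(s)-r$ tend to $1$ and $0$, respectively, as $t-s\to\infty$, uniformly in $s$.
\end{itemize}
The uniformity in $s$ is how we understand the limit ``$t-t_0\to\infty$'' in \cite{SS}.

Solutions of \eqref{main} are taken to be measurable in $x$ and $C^1$ in $t$, with values in $[-1,2]$. Every measurable datum with values in $[-1,2]$ generates a unique such solution, by Picard iteration and comparison with the constants $-1$ and $2$. We write $\|\cdot\|$ for the supremum norm in $x$, $w^\pm=\max\{\pm w,0\}$, and
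\[
u^\xi(t,x)=u(t,x-\xi).
\]

\begin{defn}[\cite{BH,Sh1}]
A \emph{transition front} is an entire solution $0<u<1$ of \eqref{main} that has an \emph{interface location function} $X:\R\to\R$. This means that for each $\epsilon>0$ there is $M_\epsilon>0$ such that, for all $t\in\R$,
\[
u(t,x)\ge1-\epsilon\ \text{ if } x\le X(t)-M_\epsilon,\qquad u(t,x)\le\epsilon\ \text{ if } x\ge X(t)+M_\epsilon .
\]
\end{defn}

The central result of \cite{SS} is the uniform exponential stability of space non-increasing transition fronts (Theorem 3.1 of the arXiv version, whose numbering we use). Our aim is a simpler proof of it. Under (H1)--(H3) we prove the following statements, which cover the seven results listed in the introduction of \cite{SS}.

\begin{itemize}
\item[(i)] (Stability) Every transition front attracts front-like data exponentially, uniformly in the initial time (Theorem \ref{thm-stab}).
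\item[(ii)] (Uniqueness and monotonicity) Every transition front is non-increasing in $x$, and any two differ by a space shift (Theorem \ref{thm-uniq}).
\item[(iii)] (Steepness and decay) Transition fronts are uniformly steep and have uniformly exponential tails (Theorem \ref{thm-shape}).
\item[(iv)] (Periodicity and speeds) Transition fronts are periodic traveling waves in periodic media, and have an asymptotic speed in uniquely ergodic media (Theorem \ref{thm-speed}).
\item[(v)] (Existence) Under (H4) a transition front exists (Theorem \ref{thm-exist}).
\end{itemize}

Some comments on the proofs are in order.

\begin{enumerate}
\item In \cite{SS}, stability is reached in four stages. The $C^1$ regularity of the front and a strictly increasing interface location function are imported from \cite{SSr}. A uniform steepness theorem is proved. Steepness is used to build sub- and super-solutions with moving shifts. A squeezing iteration then concludes.

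We use only a Lipschitz bound for the front, and we prove it here. The tool is Lemma \ref{lem-key}: if the difference between a solution and a \emph{fixed} translate of the front has a large positive part near the interface, then its negative part decays. This one lemma yields Lyapunov stability, the propagation estimate behind the Lipschitz bound, and a contraction in a single parameter.

\item Monotonicity is a hypothesis in \cite{SS}, where the difficulty of proving it for an arbitrary front is pointed out. Here it is a consequence of stability. Thus (i)--(iv) hold whether or not a monotone front is known to exist.

\item The existence proof in \cite{SS} adds a viscosity term and refers to \cite{Sh2} for the fronts of the perturbed equation. Ours works with \eqref{main} itself. We do not treat the variant of (H4), called (H5), that is outlined at the end of \cite{SS}.
\end{enumerate}

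We now describe the earlier work on which we draw. Exponential stability of bistable waves goes back to Fife and McLeod \cite{FM}. For nonlocal equations in homogeneous media see Bates, Fife, Ren and Wang \cite{BFRW} and Chen \cite{Ch}. Chen's squeezing technique was carried to time dependent media in \cite{Sh1,SS} and remains in current use, for instance in \cite{DLX}. We know of no proof of the present stability theorem other than that of \cite{SS}.

Lemma \ref{lem-lyap} below is a discrete-time form of the Fife--McLeod estimate, with a different proof. The alternative in Lemma \ref{lem-contr} is Chen's, and the lower bound in Proposition \ref{prop-lin}(ii) appears in \cite{Ch,SS}. Checking an inequality near the interface and extending it by a maximum principle is familiar from the sliding method \cite{BN,BH}. Tying the error to the width of the trap resembles the proof of Harris' theorem in \cite{HM}. That a difference quotient can grow only for a bounded time is the idea of \cite{SSr}. In the existence proof, we follow \cite{Ch,Sh2} in first bounding the width near the unstable state, and \cite{SS} in using Helly's theorem.

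Section \ref{sec-stab} proves stability and depends only on the two linear comparison principles proved in Appendix \ref{app}. Sections \ref{sec-uniq}--\ref{sec-speed} derive (ii)--(iv). Section \ref{sec-exist}, on existence, does not use the stability theorem.

\section{Uniform exponential stability of transition fronts}\label{sec-stab}

In this section (H1)--(H3) hold, and $u$ is any transition front, with interface location function $X$. The main theorem is the following.

\begin{thm}\label{thm-stab}
There is $\omega>0$, and for each $H_0>0$ there is $C>0$, with the following property. Let $t_0,y\in\R$, and let $v$ be a solution of \eqref{main} for $t\ge t_0$ with
\begin{equation}\label{data}
v(t_0,x)\ge\theta_1\ \text{ for } x\le y-H_0,\qquad v(t_0,x)\le\theta_0\ \text{ for } x\ge y+H_0 .
\end{equation}
Then there is $\xi\in\R$ with $|\xi+X(t_0)-y|\le C$ and
\[
\|v(t)-u^\xi(t)\|\le Ce^{-\omega(t-t_0)},\qquad t\ge t_0 .
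\]
\end{thm}

This contains both parts of \cite[Theorem 3.1]{SS}. The first part concerns a fixed datum $u_0$ with $\liminf_{x\to-\infty}u_0>\theta_1$ and $\limsup_{x\to\infty}u_0<\theta_0$, imposed at any time $t_0$. It satisfies \eqref{data} with $y=0$ and with $H_0$ depending only on $u_0$. The second part concerns families of data with
\[
u(t_0,x-\xi_0^-)-\mu_0\le v(t_0,x)\le u(t_0,x-\xi_0^+)+\mu_0,\qquad \mu_0<\min\{\theta_0,1-\theta_1\}.
\]
They satisfy \eqref{data} with $y=X(t_0)$ and with $H_0$ independent of $t_0$, so the shifts $\xi$ are bounded uniformly in $t_0$.

Before proving the theorem we fix notation and establish four lemmas. Put
\[
\mu=\tfrac12\min\{\theta_0,1-\theta_1\}<\tfrac14,\qquad M=M_\mu,
\]
and fix $T\ge1$ with $e^{K-\beta(T-1)}\le\frac12$. Then $e^{K-\beta(nT-1)}\le2^{-n}$ for all $n\ge1$.

Since $|u_t|\le1+K$, the values of $u$ change by at most $\frac12<1-2\mu$ in time $1/(2+2K)$. In that time $X$ therefore changes by at most $2M$. We replace $X$ by the linear interpolation of its values at the integers, which is a bounded change, and enlarge the $M_\epsilon$ accordingly. Then, for some $\sigma>0$,
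\begin{equation}\label{XLip}
|X(t)-X(s)|\le\sigma|t-s|.
\end{equation}

In the first two lemmas, $U$ is either $u$ or the wave $\phi_B(x-c_Bt)$, which is a sub-solution of \eqref{main} by (H2). The symbols $X,M,\sigma$ there refer to $U$, with $X(t)=c_Bt$ for the wave. If $\xi\le\zeta$ and $I=[l,r]$ contains $[X(t)+\xi-M,\,X(t)+\zeta+M]$, then
\begin{equation}\label{mass}
\int_I(U^\zeta-U^\xi)(t,x)\,dx=\int_\xi^\zeta\big[U(t,l-y)-U(t,r-y)\big]dy\ge\frac{\zeta-\xi}2 .
\end{equation}
This inequality takes the place of both monotonicity and steepness.

\begin{lem}\label{lem-key}
For each integer $n\ge1$ and each $R>0$ there is $\Lambda=\Lambda(n,R)>0$ with the following property. Let $v$ be a solution for $t\ge s$, let $\xi\in\R$ and $\delta>0$, and let $w=v-U^\xi$. If
\[
w(s)\ge-\delta\qquad\text{and}\qquad\int_{|x-X(s)-\xi|\le R}w^+(s,x)\,dx\ge\Lambda\delta,
\]
then $w(s+nT)\ge-2^{-n}\delta$. When $U=u$, the same holds for $w=u^\xi-v$.
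\end{lem}

\begin{proof}
After a translation we may take $\xi=0$. In all cases $w_t\ge J*w-w+aw$, where $a(t,x)$ is the mean value of $f_u(t,\cdot)$ between $U(t,x)$ and $v(t,x)$. Let $\kappa$ be given by Proposition \ref{prop-lin}(ii) for the time $nT$ and the radius $R+M+\sigma nT$. Set
\[
\Lambda=e^{KnT}\max\{1/\kappa,\ 4R/\mu\}.
\]
Since $w^+\le2$, the hypothesis forces $\Lambda\delta\le4R$, so $e^{KnT}\delta\le\mu$. For $s+1\le t\le s+nT$, parts (i) and (ii) of Proposition \ref{prop-lin} now give
\[
w(t,x)\ge-\mu\ \text{ for all }x,\qquad w(t,x)\ge(\kappa\Lambda-e^{KnT})\delta\ge0\ \text{ for }|x-X(t)|\le M .
\]
So at any point of this time interval where $w<0$, the value of $U$ is within $\mu$ of $0$ or $1$, and $v$ is within $\mu$ of $U$. At such a point $a\le-\beta$ by (H3). Proposition \ref{prop-out} yields
\[
\|w^-(s+nT)\|\le e^{-\beta(nT-1)}\|w^-(s+1)\|\le e^{K-\beta(nT-1)}\delta\le2^{-n}\delta.\qedhere
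\]
\end{proof}

The case $n=1$ shows that a small error can be removed at the price of a proportional shift.

\begin{lem}\label{lem-lyap}
There is $A\ge1$ with the following property. Let $0<\delta\le1/A$, and let $v$ be a solution with $v(s)\ge U^\xi(s)-\delta$ for all $\xi\le b$. Then
\[
v(s+nT)\ge U^\xi(s+nT)-2^{-n}\delta\qquad\text{for all }\xi\le b-A\delta,\ n\ge0 .
\]
Likewise, if $U=u$ and $v(s)\le u^\xi(s)+\delta$ for all $\xi\ge b$, then $v(s+nT)\le u^\xi(s+nT)+2^{-n}\delta$ for all $\xi\ge b+A\delta$ and $n\ge0$.
\end{lem}

\begin{proof}
Take $R=M+1$ and $A=4\Lambda(1,R)+8R$. Let $\xi\le b-A\delta/2$, and put $\zeta=\xi+A\delta/2\le b$ and $I=X(s)+\xi+[-R,R]$. At time $s$, \eqref{mass} gives
\[
\int_I(v-U^\xi)\ge\int_I(U^\zeta-U^\xi)-2R\delta\ge\frac{A\delta}4-2R\delta=\Lambda(1,R)\delta .
\]
By Lemma \ref{lem-key}, the hypothesis therefore holds again at time $s+T$, with $(b,\delta)$ replaced by $(b-A\delta/2,\delta/2)$. On iterating, the shifts add up to less than $A\delta$. The upper bound is proved in the same way with $w=u^\xi-v$.
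\end{proof}

From now on $X,M,\sigma,\Lambda,A$ refer to $u$. The next lemma is the only step of the stability proof that uses the unbalanced condition.

\begin{lem}\label{lem-lip}
There is $L>0$ such that $\|u^\xi(t)-u^\zeta(t)\|\le L|\xi-\zeta|$ for all $t,\xi,\zeta\in\R$.
\end{lem}

\begin{proof}
Let $A_B$ be the constant of Lemma \ref{lem-lyap} for the wave, and let $\delta=\min\{1/A_B,\mu e^{-KT}\}$. Choose $M'$ with $\phi_B\le\delta$ on $[M'-M_\delta,\infty)$. Then $u(s,x)\ge\phi_B(x-y)-\delta$ for all $s,x$ and all $y\le X(s)-M'$. Apply Lemma \ref{lem-lyap} with $v=u$, and Proposition \ref{prop-lin}(i) between the times $s+nT$. This gives
\[
u(t,x)\ge\phi_B\big(x-X(s)+M'+1-c_B(t-s)\big)-\mu,\qquad t\ge s .
\]
As $c_B>0$, there is $T_*>0$, independent of $s$, such that
\begin{equation}\label{invade}
u(t,x)\ge\theta_1\qquad\text{for } x\le X(s)+M+1,\ \ t\ge s+T_* .
\end{equation}

Fix $x$ and $0<|\epsilon|\le1$. The function $w(t)=u(t,x+\epsilon)-u(t,x)$ solves $w'=(a-1)w+g$. Here $a(t)$ is the mean value of $f_u(t,\cdot)$ between $u(t,x)$ and $u(t,x+\epsilon)$, and
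\[
g(t)=(J*u)(t,x+\epsilon)-(J*u)(t,x),\qquad |g|\le|\epsilon|\,\|J'\|_{L^1}.
\]
If $a(s)>0$, then one of $u(s,x)$, $u(s,x+\epsilon)$ exceeds $\theta_0$, so both points lie to the left of $X(s)+M+1$. By \eqref{invade} and (H3), $a(t)<0$ for all $t\ge s+T_*$. Hence the set $\{a>0\}$ has diameter at most $T_*$, and $\int_s^ta\le KT_*$ whenever $s\le t$. Since $w$ is bounded,
\begin{equation}\label{duhamel}
w(t)=\int_{-\infty}^t\exp\Big(\int_s^t(a-1)\Big)g(s)\,ds .
\end{equation}
The lemma follows with $L=e^{KT_*}\|J'\|_{L^1}$.
\end{proof}

We say that a solution $v$ is \emph{$(c,h,\delta)$-trapped} at time $t$ if
\[
v(t)\ge u^\xi(t)-\delta\ \text{ for all }\xi\le c-h,\qquad v(t)\le u^\xi(t)+\delta\ \text{ for all }\xi\ge c+h .
\]
This property is preserved when $h$ or $\delta$ is increased. By Lemma \ref{lem-lip}, it implies
\begin{equation}\label{norm}
\|v(t)-u^\xi(t)\|\le\delta+L(h+|\xi-c|),\qquad\xi\in\R .
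\end{equation}

We now shrink the trap. Both of its ends can be maintained at a cost of $A\delta$, however long we wait. One end can instead be advanced by $3A\delta$, provided we wait long enough. Accordingly, put $\ell=1+3AL$ and fix an integer $N$ with $2^N\ge2\ell$.

\begin{lem}\label{lem-contr}
For each $H\ge1$ there is $\eta=\eta_H\in(0,1/A)$ with the following property. If $0<h\le H$ and $v$ is $(c,h,\eta h)$-trapped at time $s$, then $v$ is $(c',h',\eta h')$-trapped at time $s+NT$, where
\[
h'=(1-A\eta)h,\qquad |c'-c|=2(h-h').
\]
\end{lem}

\begin{proof}
Put
\[
R=M+4H,\qquad \eta=\min\Big\{\frac1{6AH},\ \frac1{4\ell\Lambda(N,R)}\Big\},\qquad\delta=\eta h .
\]
Then $A\delta\le1$ and $3A\delta\le h/2$. By Lemma \ref{lem-lyap}, $v$ is $(c,h+A\delta,\delta/2)$-trapped at time $s+NT$.

Let $I=X(s)+c+[-M-2H,M+2H]$, and suppose that $\int_I(v-u^c)(s,x)\,dx\ge0$. Take any $\xi$ with $|\xi-(c-h)|\le3A\delta$, so that $h/2\le c-\xi\le2H$, and let $w=v-u^\xi$. Lemma \ref{lem-lip} gives $w(s)\ge-\ell\delta$. By \eqref{mass},
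\[
\int_Iw(s,x)\,dx\ge\int_I(u^c-u^\xi)(s,x)\,dx\ge\frac h4\ge\Lambda(N,R)\,\ell\delta .
\]
Since $I\subset X(s)+\xi+[-R,R]$, Lemma \ref{lem-key} gives $w(s+NT)\ge-2^{-N}\ell\delta\ge-\delta/2$.

So the lower bound of the trap at time $s+NT$ extends to all $\xi\le c-h+3A\delta$. In other words, $v$ is $(c+2A\delta,\,h-A\delta,\,\delta/2)$-trapped. This is the claim, because $h-A\delta=h'$ and $\delta/2\le\eta h'$.

If the integral is negative, the same argument applies to $w=u^\xi-v$ with $|\xi-(c+h)|\le3A\delta$, and gives $c'=c-2A\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}]
We first show that $v$ becomes trapped. By (H3), the solutions of $z'=f(t,z)$ starting at time $t_0$ from $-1$ and $\theta_0$ are within $e^{-\beta(t-t_0)}$ of $0$. Those starting from $\theta_1$ and $2$ are as close to $1$. Let $\delta=1/A$, define $\tau_0$ by $e^{-\beta\tau_0}=\delta/4$, and put $s=t_0+\tau_0$. Compare $v$ with these four solutions, using Proposition \ref{prop-lin}(i) and (iii). We obtain $R_0$, independent of $v$, $t_0$ and $y$, such that $-\delta/2\le v(s)\le1+\delta/2$ and
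\[
v(s,x)\ge1-\tfrac\delta2\ \text{ for }x\le y-H_0-R_0,\qquad v(s,x)\le\tfrac\delta2\ \text{ for }x\ge y+H_0+R_0 .
\]
Hence $v$ is $(c,H-1,\delta)$-trapped at time $s$, where
\[
c=y-X(t_0),\qquad H=1+H_0+R_0+\sigma\tau_0+M_{\delta/2}.
\]
By Lemma \ref{lem-lyap}, $v$ is $(c,H,\eta_HH)$-trapped after a further time that depends only on $H$.

Now iterate Lemma \ref{lem-contr}. The half-width and the error decrease geometrically, and the center moves by at most $2H$ in total. So $v$ is $(c_0,1,\eta_1)$-trapped at some time $t_1$, where $|c_0-c|\le2H$ and $t_1-t_0$ depends only on $H$.

From $t_1$ on, use the lemma with $1$ in place of $H$, and put $\rho=1-A\eta_1$. At time $t_1+kNT$ the solution is $(c_k,\rho^k,\eta_1\rho^k)$-trapped, and $|c_{k+1}-c_k|=2(\rho^k-\rho^{k+1})$. Thus $c_k$ converges to some $\xi$, with $|\xi-c_k|\le2\rho^k$ and $|\xi-c|\le2H+2$. By \eqref{norm},
\[
\|(v-u^\xi)(t_1+kNT)\|\le(\eta_1+3L)\rho^k .
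\]
Proposition \ref{prop-lin}(i) covers the intermediate times, and $\|v-u^\xi\|\le2$ on $[t_0,t_1]$. The theorem follows with $\omega=|\ln\rho|/(NT)$, which does not depend on $H_0$.
\end{proof}

\section{Uniqueness and monotonicity of transition fronts}\label{sec-uniq}

We keep the assumptions (H1)--(H3). Both properties follow by sending the initial time to $-\infty$ in Theorem \ref{thm-stab}.

\begin{thm}\label{thm-uniq}
Every transition front $u$ is non-increasing in $x$. Any other transition front equals $u^\xi$ for some $\xi\in\R$.
\end{thm}

\begin{proof}
The solution equal to $\one_{(-\infty,0]}$ at time $t_0$ is non-increasing in $x$, by comparison with its translates. By Theorem \ref{thm-stab}, $u(t)$ is therefore within $Ce^{-\omega(t-t_0)}$ of a non-increasing function. Letting $t_0\to-\infty$ proves the first assertion.

A second front $v$, with interface location function $Y$, satisfies \eqref{data} at every $t_0$, with $y=Y(t_0)$ and a fixed $H_0$. So there are shifts $\xi_n$ with
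\[
\|v(t)-u^{\xi_n}(t)\|\le Ce^{-\omega(t+n)},\qquad t\ge-n.
\]
In particular $u(0,-\xi_n)\to v(0,0)\in(0,1)$, so $(\xi_n)$ is bounded. If $\xi$ is a limit point, then $v=u^\xi$ by Lemma \ref{lem-lip}.
\end{proof}

\begin{rem}
Without the unbalanced condition, the proofs of Theorems \ref{thm-stab} and \ref{thm-uniq} still apply to any front $u$ that is uniformly Lipschitz in $x$. By \eqref{duhamel}, every front is of this kind when $\sup_{\R\times[0,1]}f_u<1$.
\end{rem}

\section{Uniform steepness and exponential decaying estimates}\label{sec-shape}

Here we describe the shape of a transition front $u$ under (H1)--(H3), in the notation of Section \ref{sec-stab}.

\begin{thm}\label{thm-shape}
\begin{itemize}
\item[\rm(i)] $u\in C^1(\R^2)$, and for every $R>0$,
\[
\sup_{t\in\R}\ \sup_{|x-X(t)|\le R}u_x(t,x)<0 .
\]
\item[\rm(ii)] There is $\lambda>0$ such that, for all $t,x\in\R$,
\[
u(t,x)\le e^{-\lambda(x-X(t)-M)},\qquad 1-u(t,x)\le e^{\lambda(x-X(t)+M)} .
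\]
\end{itemize}
\end{thm}

\begin{proof}
(i) Divide \eqref{duhamel} by $\epsilon$ and let $\epsilon\to0$. By dominated convergence,
\[
u_x(t,x)=\int_{-\infty}^t\exp\Big(\int_s^t\big[f_u(r,u(r,x))-1\big]dr\Big)(J'*u)(s,x)\,ds,
\]
and this function is continuous. So is $u_t$, by \eqref{main}.

For $0<\epsilon\le1$, the function $w=u^\epsilon-u$ is nonnegative by Theorem \ref{thm-uniq}. By \eqref{mass}, the integral of $w(t-1)$ over $X(t-1)+[-M-1,M+1]$ is at least $\epsilon/2$. Proposition \ref{prop-lin}(ii) gives $w(t,x)\ge\kappa\epsilon/2$ for $|x-X(t)|\le R$, with $\kappa>0$ independent of $t$ and $\epsilon$. Hence $u_x\le-\kappa/2$ there.

(ii) Choose $\lambda>0$ so small that $\int J(z)e^{\lambda z}dz-1+\lambda\sigma\le\beta$. By \eqref{XLip}, the function $E=e^{-\lambda(x-X(t)-M)}$ satisfies $E_t\ge J*E-(1+\beta)E$ for almost every $t$. Let $w=\min\{E,1\}-u$. Where $w<0$ we have $x>X(t)+M$, so $u\le\mu$ and $f(t,u)\le-\beta u$. Therefore $w_t\ge J*w-(1+\beta)w$ at such points. Proposition \ref{prop-out} gives $\|w^-(t)\|\le e^{-\beta(t-s)}$ for all $s<t$, so $w\ge0$. The same argument applies to $1-u$ and $e^{\lambda(x-X(t)+M)}$.
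\end{proof}

\section{Periodicity and asymptotic speeds of transition fronts}\label{sec-speed}

We continue with a transition front $u$ under (H1)--(H3). Let $\mathcal H(f)$ be the closure of the set of translates $f(\cdot+s,\cdot)$ under locally uniform convergence. We call $f$ \emph{uniquely ergodic} if $\mathcal H(f)$ is compact and carries exactly one translation invariant probability measure $\nu$. In that case, for every continuous $F:\mathcal H(f)\to\R$,
\begin{equation}\label{ergodic}
\lim_{t\to\pm\infty}\frac1t\int_0^tF\big(f(\cdot+s,\cdot)\big)ds=\int F\,d\nu
\end{equation}
(see \cite{Ox}).

\begin{thm}\label{thm-speed}
\begin{itemize}
\item[\rm(i)] If $f$ is $P$-periodic in $t$, then $u(t,x)=\psi(t,x-ct)$ for some $c>0$. Here $\psi$ is $P$-periodic in $t$, solves $\psi_t=J*\psi-\psi+c\psi_x+f(t,\psi)$, and tends to $1$ and $0$ as $x\to-\infty$ and $x\to\infty$, uniformly in $t$.
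\item[\rm(ii)] If $f$ is uniquely ergodic, then the limits $\lim_{t\to\pm\infty}X(t)/t$ exist and are equal.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Theorem \ref{thm-uniq}, $u(t+P,x)=u(t,x-cP)$ for some $c\in\R$. Then $\psi(t,x)=u(t,x+ct)$ has the stated properties. If $c\le0$, monotonicity gives $u(nP,X(0)+M)\le\mu$ for all $n\ge0$, which contradicts \eqref{invade}.

(ii) For $g\in\mathcal H(f)$, let $v^g$ solve $v_t=J*v-v+g(t,v)$ with $v^g(0)=\one_{(-\infty,0]}$. For $\tau>0$, put
\[
F_\tau(g)=\int_{-\sigma\tau}^{\sigma\tau}v^g(\tau,x)\,dx-\sigma\tau .
\]
Each $g$ is $K$-Lipschitz in its second variable on $[-1,2]$, so $F_\tau$ is continuous by Gronwall's inequality.

Let $g=f(\cdot+s,\cdot)$ and $d=X(s+\tau)-X(s)$, so that $|d|\le\sigma\tau$. By Theorem \ref{thm-stab}, $v^g(\tau)$ is within $Ce^{-\omega\tau}$ of $u^\xi(s+\tau)$ for some $\xi$ with $|\xi+X(s)|\le C$. By Theorem \ref{thm-shape}(ii), $u^\xi(s+\tau)-\one_{(-\infty,d]}$ is bounded in $L^1(\R)$, uniformly in $s$ and $\tau$. Hence
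\[
\big|F_\tau\big(f(\cdot+s,\cdot)\big)-X(s+\tau)+X(s)\big|\le C',
\]
with $C'$ independent of $s$ and $\tau$. By \eqref{XLip}, the average of $X(s+\tau)-X(s)$ over $s$ between $0$ and $t$ is $\tau X(t)/t+o(1)$ as $t\to\pm\infty$. So by \eqref{ergodic}, every limit point of $X(t)/t$ lies within $C'/\tau$ of $\tau^{-1}\int F_\tau\,d\nu$. Since $\tau$ is arbitrary, there is only one limit point.
\end{proof}

\section{Existence of transition fronts}\label{sec-exist}

In this section we assume (H1)--(H4), except that the function $f_B$ and the unbalanced condition are not needed.

\begin{thm}\label{thm-exist}
Equation \eqref{main} has a transition front that is non-increasing in $x$.
\end{thm}

We shall bound the interface width of the solution $v$ with $v(t_0)=\one_{(-\infty,0]}$, uniformly in $t_0$. This solution is non-increasing in $x$, and by Proposition \ref{prop-lin}(iii) it has limits $1$ and $0$ at $-\infty$ and $\infty$. Decrease $\delta_0$ so that $2\delta_0\le p\le1-2\delta_0$. For $\lambda\in(0,1)$, $r\in(0,\delta_0]$ and $\epsilon\in(0,\frac12)$, define
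\begin{gather*}
Y_\lambda(t)=\sup\{x:v(t,x)\ge\lambda\},\qquad Z_{\pm r}(t)=Y_{p(t)\pm r}(t),\\
W_r=Z_{-r}-Z_r,\qquad D_\epsilon=Y_\epsilon-Y_{1-\epsilon}.
\end{gather*}
Thus $W_r$ is the width near the unstable state and $D_\epsilon$ is the full width. All constants below are independent of $t_0$ and of $s\ge t_0$.

\begin{lem}\label{lem-width}
\begin{itemize}
\item[\rm(i)] For each $r$ and $\epsilon$ there is $\tau_1>0$, and for each $\tau_2\ge\tau_1$ there is $C$, such that $D_\epsilon(s+\tau)\le W_r(s)+C$ for $\tau_1\le\tau\le\tau_2$.
\item[\rm(ii)] Let $r=\delta_0/4$ and $T_1=\gamma^{-1}\ln4$. There are $\eta\in(0,r]$ and $R>0$ such that $W_\eta(s)\ge R$ implies $W_r(s+T_1)\le W_r(s)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By (H4), choose $\tau_1$ so that the solutions of $z'=f(t,z)$ with $z(s)=p(s)\pm r$ are within $\epsilon/2$ of their limits for $t\ge s+\tau_1$. Compare $v$ with them by Proposition \ref{prop-lin}(iii). We obtain $R'$ such that, for $\tau_1\le\tau\le\tau_2$,
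\[
v(s+\tau,x)>1-\epsilon\ \text{ if }x<Z_r(s)-R',\qquad v(s+\tau,x)<\epsilon\ \text{ if }x>Z_{-r}(s)+R' .
\]
Take $C=2R'$.

(ii) Let $G_\tau$ and $m$ be as in Appendix \ref{app}. Choose $\eta\in(0,r]$ and $R$ with $e^{KT_1}(\eta+3mT_1/R)<r$. Put $y=Z_r(s)$ and
\[
\underline v(s+\tau)=p(s+\tau)+re^{\gamma\tau}G_\tau*\one_{(-\infty,y)},\qquad0\le\tau\le T_1 .
\]
Since $0\le\underline v-p\le\delta_0$, this is a sub-solution by (H4). Since $G_\tau$ is an even probability measure, $\underline v(s+T_1,x)\ge p(s+T_1)+2r$ for $x<y$.

If $W_\eta(s)\ge R$, then $y+R\le Z_{-\eta}(s)$, so $v(s)-\underline v(s)\ge-\eta$ on $(-\infty,y+R)$. Proposition \ref{prop-lin}(iii) gives $v(s+T_1,x)>p(s+T_1)+r$ for $x<y$. Hence $Z_r(s+T_1)\ge Z_r(s)$. In the same way, the super-solution $p(s+\tau)-re^{\gamma\tau}G_\tau*\one_{(Z_{-r}(s),\infty)}$ gives $Z_{-r}(s+T_1)\le Z_{-r}(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
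Take $r,T_1,\eta,R$ from Lemma \ref{lem-width}(ii). Since $W_r\le D_{\delta_0}$, part (i) provides $T_2>0$ and $C_2$ such that $W_r(s+T_2)\le W_\eta(s)+C_2$. Put $s_0=t_0$ and
\[
s_{k+1}=s_k+T_1\ \text{ if }W_\eta(s_k)\ge R,\qquad s_{k+1}=s_k+T_2\ \text{ otherwise}.
\]
As $W_r(t_0)=0$, induction gives $W_r(s_k)\le R+C_2$ for all $k$. Apply part (i) at the times $s_k$, with $\tau_2=\tau_1+\max\{T_1,T_2\}$. For each $\epsilon$ we obtain $\tau_\epsilon$ and $C_\epsilon$ such that
\begin{equation}\label{width}
D_\epsilon(t)\le C_\epsilon\qquad\text{for }t\ge t_0+\tau_\epsilon .
\end{equation}

Let $v_n$ be the solution with $t_0=-n$, translated so that its location $X_n=Y_{1/2}$ vanishes at $t=0$. We have $|\partial_tv_n|\le1+K$. Together with \eqref{width}, this shows, as in the derivation of \eqref{XLip}, that $X_n(t)$ stays bounded as $n\to\infty$ for each $t$.

Apply Helly's selection theorem at rational times and use the bound on $\partial_tv_n$. Along a subsequence, $v_n$ converges at every point of $\R^2$ to a function $u$ that is non-increasing in $x$. By dominated convergence in the time-integrated equation, $u$ solves \eqref{main}. By \eqref{width}, the upper limit of $X_n(t)$ along this subsequence is an interface location function for $u$. Finally, Proposition \ref{prop-lin}(ii), applied to $u$ and to $1-u$, gives $0<u<1$.
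\end{proof}

\appendix

\section{Comparison principles}\label{app}

Here $w(t,x)$, $t\ge s$, is bounded, measurable, and Lipschitz in $t$ uniformly in $x$. Differential inequalities are required for each $x$ and almost every $t$. Put
\[
G_\tau=e^{-\tau}\sum_{k\ge0}\frac{\tau^k}{k!}J^{*k},\qquad m=\int|z|J(z)\,dz,
\]
where $J^{*0}$ is the Dirac mass at $0$. Then $G_\tau$ is an even probability measure with $\int|z|\,dG_\tau\le m\tau$, and $G_\tau*\varphi$ solves $w_\tau=J*w-w$ with datum $\varphi$.

The first proposition applies to $w=v_1-v_2$ whenever $v_1$ is a super-solution and $v_2$ a sub-solution of \eqref{main}, both with values in $[-1,2]$. The coefficient $a$ is then the mean value of $f_u$ between $v_2$ and $v_1$.

\begin{prop}\label{prop-lin}
Suppose $w_t\ge J*w-w+aw$, where $a$ is measurable and $|a|\le K$. Let $\tau\ge0$.
\begin{itemize}
\item[\rm(i)] $\|w^-(s+\tau)\|\le e^{K\tau}\|w^-(s)\|$.
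\item[\rm(ii)] For each $S\ge1$ and $R>0$ there is $\kappa=\kappa(S,R,J,K)>0$ such that
\[
w(s+\tau,x)\ge\kappa\int_{x-R}^{x+R}w^+(s,y)\,dy-e^{K\tau}\|w^-(s)\|,\qquad1\le\tau\le S .
\]
\item[\rm(iii)] If $w(s)\ge-3$ on $\R$ and $w(s)\ge-\eta$ on $[x-R,x+R]$, where $\eta\ge0$, then
\[
w(s+\tau,x)\ge-e^{K\tau}(\eta+3m\tau/R).
\]
\end{itemize}
\end{prop}

\begin{proof}
The function $z(\tau)=e^{(K+1)\tau}w(s+\tau)$ satisfies $z_\tau\ge J*z+(a+K)z$, and the operator on the right is bounded and positive. Integrate, and substitute the inequality into itself repeatedly. This gives $z(\tau)\ge Q_\tau w(s)$, where the linear operator $Q_\tau$ is the sum of the Picard series. For $\varphi\ge0$, each term of $Q_\tau\varphi$ increases with $a$. So $Q_\tau\varphi$ lies between its values for $a\equiv-K$ and $a\equiv K$, which are $e^\tau G_\tau*\varphi$ and $e^{(2K+1)\tau}G_\tau*\varphi$. Therefore
\[
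w(s+\tau)\ge e^{-K\tau}G_\tau*w^+(s)-e^{K\tau}G_\tau*w^-(s).
\]
This gives (i). It also gives (iii), because $G_\tau(\{|z|>R\})\le m\tau/R$.

For (ii), note that $J*J$ is continuous and $(J*J)(0)=\int J^2>0$. Hence some power $J^{*k}$ is continuous and positive on $[-R,R]$. It remains to observe that $G_\tau\ge e^{-S}J^{*k}/k!$ for $1\le\tau\le S$.
\end{proof}

\begin{prop}\label{prop-out}
If $w_t\ge J*w-(1+\beta)w$ wherever $w<0$, then $\|w^-(t)\|\le e^{-\beta(t-s)}\|w^-(s)\|$ for $t\ge s$.
\end{prop}

\begin{proof}
For each $x$, the Lipschitz function $w^-(\cdot,x)$ has derivative zero almost everywhere on the set where $w\ge0$. Hence $(w^-)_t\le J*w^--(1+\beta)w^-$ for almost every $t$. So $q(t)=e^{(1+\beta)(t-s)}\|w^-(t)\|$ satisfies $q(t)\le q(s)+\int_s^tq$, and Gronwall's inequality finishes the proof.
\end{proof}

\end{document}
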